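# A short proof that the fundamental group of a geodesic space carries a dendrogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mémoli and Zhou showed that the discrete fundamental groups of a compact, geodesic, semi-locally simply connected space form a dendrogram over its classical fundamental group. We give a short self-contained proof. Its one geometric step is to move the vertices of a single triangle and delete the midpoints of its sides. It uses no critical spectra, shortest loops or covering spaces. With the same tools we lower the Gromov–Hausdorff Lipschitz constant of the associated ultra-metric from $2$ to $4/3$, which is optimal.

## 1. Introduction

The fundamental group does not record the size of a loop. Take a bouquet of two circles, of lengths $3$ and $30$. Its two generators play the same algebraic role, yet an observer who can only take steps of size $\epsilon$ loses the first at $\epsilon=1$ and the second at $\epsilon=10$. As $\epsilon$ grows, homotopy classes merge, and the record of these mergers is a tree. In the spirit of Gromov's quantitative homotopy theory [7], Mémoli and Zhou [9] proved that such a tree, a *dendrogram*, exists for every compact geodesic space that is semi-locally simply connected (s.l.s.c.).

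The substance of their theorem is that every scale $r\ge0$ is followed by an interval on which no further classes merge. We show that it is enough to examine one triangle at a time.

### 1.1. Related work

**Discrete fundamental groups.** The groups $\pi_1^\epsilon(X)$ go back to Berestovskii and Plaut [2] and were developed by Wilkins [15] and by Plaut and Wilkins [10]. The proof in [9] has three inputs. Two come from [15]: the discretization homomorphism is well defined and onto, and the critical spectrum is discrete. The third is a small-scale isomorphism theorem adapted from Vigolo [13].

**Critical values.** Plaut and Wilkins [10] prove discreteness by showing that critical values come from essential equilateral triples. They then show that nearby essential triples are equivalent, and count them. Their use of midpoints to compare nearby triples is the closest ancestor of our Lemma 4.3.

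Virk [14] describes the fundamental groups of Vietoris–Rips complexes as quotients of $\pi_1(X)$, traces critical values to geodesic circles, and then passes from open to closed complexes. His results include the absence of mergers immediately after a positive scale. The covering spectrum of Sormani and Wei [12] describes the same scales, up to a constant factor, through covering spaces. For general compact spaces, Goričan and Virk [6] and Mémoli and Wang [8] study changes of topology by decreasing the diameter of finite configurations.

The shortest route we can assemble from this literature first identifies the kernel of discretization with the normal closure of the loops of length at most $3\epsilon$. It then applies the Arzelà–Ascoli theorem, lower semicontinuity of length, and the fact that close loops are homotopic. Our proof does not compute the kernel and takes no limits of loops.

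**Stability.** Transporting chains through a correspondence is a standard technique [5, 9, 15]. Rodríguez Martín [11] transports loops between nearby length spaces by joining corresponding points with short paths. He also constructs the example that makes our constant sharp.

### 1.2. Overview of our results

Let $\Phi_\epsilon:\pi_1(X)\to\pi_1^\epsilon(X)$ be the homomorphism that replaces a loop by a fine sample of its points (§4.1), and let $\Phi_0$ be the identity of $\pi_1(X)$. Write $\theta_X(\epsilon)$ for the partition of $\pi_1(X)$ into the fibres of $\Phi_\epsilon$. We reprove the main theorem of [9].

**Theorem 1** (Dendrogram over $\pi_1(X)$). *Let $X$ be a compact geodesic s.l.s.c. space. Every $\Phi_\epsilon$ is onto, so the blocks of $\theta_X(\epsilon)$ correspond to the elements of $\pi_1^\epsilon(X)$, and $\theta_X$ is a dendrogram over $\pi_1(X)$.*

The statement in [9] also assumes uniform local path connectedness. This is automatic, since balls in a geodesic space are path connected.

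The proof exploits the non-strict inequalities in the definition of $\pi_1^\epsilon$. By compactness, a triple of diameter slightly more than $r$ is close to a triple of diameter at most $r$, and the latter is already a trivial loop at scale $r$. The scales $r=0$ and $r>0$, which previously required separate theorems, become two cases of one lemma.

The dendrogram defines an ultra-metric $\mu_X$ on $\pi_1(X)$. Mémoli and Zhou proved the following inequality with constant $2$ and left open whether it holds with constant $1$.

**Theorem 2** (Sharp $d_{\mathrm{GH}}$-stability). *For compact geodesic s.l.s.c. spaces $X$ and $Y$,*
$$d_{\mathrm{GH}}\big((\pi_1(X),\mu_X),(\pi_1(Y),\mu_Y)\big)\le\tfrac43\,d_{\mathrm{GH}}(X,Y).$$
*The constant $\tfrac43$ cannot be lowered.*

The results of [9] on higher homotopy groups are neither used nor reproved here.

### 1.3. Organization of the paper

Notation and definitions are collected in §2 and §3. The whole proof of Theorem 1 is in §4. Theorem 2 is proved in §5, and §6 discusses the hypotheses.

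## 2. Notation

| Symbol | Meaning |
|---|---|
| $\alpha\sim_\epsilon\beta$ | The chains $\alpha$ and $\beta$ are $\epsilon$-homotopic, §3. |
| $[\alpha]_\epsilon$, $[\gamma]_\epsilon$ | Class at scale $\epsilon$ of a chain $\alpha$, §3, or of a path $\gamma$, §4.1. |
| $\overline\alpha$ | Piecewise geodesic path through the chain $\alpha$, §4.1. |
| $\lambda$ | A size up to which all loops are null-homotopic, §3. |

## 3. Background

Homotopies of paths fix endpoints. The base point of $X$ is $p$, and it is suppressed from the notation for groups.

**Chains.** For $\epsilon>0$, an *$\epsilon$-chain* is a sequence $x_0x_1\cdots x_n$ with $d(x_{i-1},x_i)\le\epsilon$ for all $i$. As usual, the one-point chain $x$ is identified with $xx$. A *basic move* inserts or deletes one interior point, provided the result is again an $\epsilon$-chain. Chains related by finitely many basic moves are *$\epsilon$-homotopic*. Their classes form a groupoid under concatenation, with identities $[xx]_\epsilon$ and inverses given by reversal. Its group of loops at $p$ is $\pi_1^\epsilon(X)$.

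**Dendrograms** [4, 9]. A *dendrogram* over a set $A$ assigns a partition $\theta(\epsilon)$ of $A$ to each $\epsilon\ge0$, in such a way that:

1. $\theta(\epsilon)$ refines $\theta(\epsilon')$ for $\epsilon\le\epsilon'$;
2. for each $r\ge0$ there is $t>r$ with $\theta$ constant on $[r,t]$;
3. $\theta(\epsilon)$ has one block for large $\epsilon$;
4. the blocks of $\theta(0)$ are singletons.

The least scale at which two elements share a block exists by (1)–(3), and it defines an ultra-metric. For $\theta_X$ we call it $\mu_X$. Thus $\mu_X(g,g')\le\epsilon$ if and only if $\Phi_\epsilon(g)=\Phi_\epsilon(g')$.

**Small loops.** Let $X$ be compact, geodesic and s.l.s.c. Since balls are path connected, $X$ is covered by open balls in which every loop is null-homotopic in $X$. Fix $\lambda>0$ smaller than a Lebesgue number of this cover. Then *every loop of diameter at most $\lambda$ is null-homotopic.*

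**Gromov–Hausdorff distance.** A *correspondence* is a set $R\subset X\times Y$ that projects onto both factors. Its *distortion* $\operatorname{dis}R$ is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$. For bounded spaces, $d_{\mathrm{GH}}(X,Y)=\frac12\inf_R\operatorname{dis}R$ [3, Theorem 7.3.25].

## 4. The dendrogram over $\pi_1(X)$

Throughout this section, $X$ is compact, geodesic and s.l.s.c.

### 4.1. Samples and fillings

This subsection constructs $\Phi_\epsilon$. Its contents are standard (see [10] and [14, §3], whose terminology we borrow), and we include the proofs.

**Lemma 4.1** (Ladders). *Suppose $x_0=y_0$, $x_n=y_n$, and $\operatorname{diam}\{x_{i-1},x_i,y_{i-1},y_i\}\le\epsilon$ for all $i$. Then $x_0\cdots x_n\sim_\epsilon y_0\cdots y_n$.*

*Proof.* For $i=1,\dots,n-1$ in turn, insert $y_i$ before $x_i$ and then delete $x_i$. ∎

An *$\epsilon$-sample* of a path $\gamma$ is a chain $\gamma(t_0)\cdots\gamma(t_n)$, where $0=t_0<\dots<t_n=1$ and each piece $\gamma([t_{i-1},t_i])$ has diameter at most $\epsilon$. Samples exist by uniform continuity.

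**Lemma 4.2** (Samples). *Any $\epsilon$-samples of homotopic paths are $\epsilon$-homotopic.*

*Proof.* Adding a parameter to a sample is a basic move and produces a sample. So two samples of one path are $\epsilon$-homotopic to their common refinement. Given a homotopy, cut its domain into a grid of squares whose images have diameter at most $\epsilon$. The first and last rows of vertices give samples of the two paths, and consecutive rows are $\epsilon$-homotopic by Lemma 4.1. ∎

For $\epsilon>0$, let $[\gamma]_\epsilon$ be the class of any $\epsilon$-sample of $\gamma$. Let $[\gamma]_0$ be the homotopy class of $\gamma$. These classes respect concatenation and reversal. On loops at $p$ they define the homomorphism $\Phi_\epsilon([\gamma]_0)=[\gamma]_\epsilon$. This is the map of [9], since an $\epsilon/2$-sample is a strong $\epsilon$-chain in the sense used there.

Samples and basic moves remain valid when the scale increases. Together with Lemma 4.2, this gives
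$$[\gamma]_\epsilon=[\gamma']_\epsilon\ \Longrightarrow\ [\gamma]_{\epsilon'}=[\gamma']_{\epsilon'}\qquad(0\le\epsilon\le\epsilon').\tag{4.1}$$

Fix a geodesic for each ordered pair of points. The *filling* $\overline\alpha$ of a chain $\alpha$ joins its consecutive points by these geodesics. An $\epsilon$-chain is an $\epsilon$-sample of its filling, so
$$[\overline\alpha]_\epsilon=[\alpha]_\epsilon.\tag{4.2}$$

### 4.2. Triangles

**Lemma 4.3** (Triangle lemma). *For every $r\ge0$ there is $t>r$ such that $[\overline{xyz}]_r=[\overline{xz}]_r$ whenever $\operatorname{diam}\{x,y,z\}\le t$.*

*Proof.* Let $\tau$ be the geodesic triangle obtained by following $\overline{xyz}$ and returning along $\overline{xz}$. We need $[\tau]_r$ to be trivial. If $r=0$, take $t=\lambda/3$, so that $\tau$ has length at most $\lambda$.

Let $r>0$. Call $(x,y,z)\in X^3$ *good* if there is a triple $(a,b,c)$ of diameter at most $r$ with
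$$d(x,a),\ d(y,b),\ d(z,c)<r/4.$$
The triples that are not good form a compact set on which the diameter exceeds $r$. Hence there is $t\in(r,3r/2]$ such that every triple of diameter at most $t$ is good.

Take such a triple $(x,y,z)$, with its $(a,b,c)$, and let $u,v,w$ be the midpoints of the successive sides of $\tau$. Each half-side has length at most $3r/4$. So $xuyvzwx$ is an $r$-sample of $\tau$, and each of $a,b,c$ is within $r$ of its own vertex and of the two adjacent midpoints. Therefore
$$x\,u\,y\,v\,z\,w\,x\ \sim_r\ x\,a\,u\,b\,v\,c\,w\,a\,x\ \sim_r\ x\,a\,b\,c\,a\,x\ \sim_r\ x\,x.$$
The first step inserts $a$ next to both ends, inserts $b$ after $y$ and $c$ after $z$, and deletes $y$ and $z$. The second deletes the midpoints. The third deletes $b$, $c$ and the two copies of $a$. The last two steps are allowed because $\operatorname{diam}\{a,b,c\}\le r$. ∎

### 4.3. The dendrogram

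**Proof of Theorem 1.** Each $\Phi_\epsilon$ is onto by (4.2). Condition (1) is (4.1), and condition (4) holds by definition. For $\epsilon>\operatorname{diam}X$, the chain $pp$ is an $\epsilon$-sample of every loop at $p$, which gives (3).

For (2), fix $r\ge0$ and take $t$ from Lemma 4.3. By (1), it suffices to show that $[\gamma]_t=[\gamma']_t$ implies $[\gamma]_r=[\gamma']_r$.

Sample $\gamma$ and $\gamma'$ at scale $\min\{t,\lambda/2\}$, obtaining chains $\alpha\sim_t\alpha'$. Each piece of $\gamma$, together with the geodesic joining its ends, forms a loop of diameter at most $\lambda$. So $\gamma$ is homotopic to $\overline\alpha$, and likewise $\gamma'$ is homotopic to $\overline{\alpha'}$.

A basic move at scale $t$ exchanges subchains $xz$ and $xyz$ with $\operatorname{diam}\{x,y,z\}\le t$. By Lemma 4.3, it does not change the class of the filling at scale $r$. Hence
$$[\gamma]_r=[\overline\alpha]_r=[\overline{\alpha'}]_r=[\gamma']_r.\qquad∎$$

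## 5. Stability of the ultra-metric

### 5.1. The inequality

**Proof of the inequality in Theorem 2.** Let $R\subset X\times Y$ be a correspondence of distortion $\delta$. Fix $\eta>0$ and put $s=\frac43(\delta+\eta)$. Changing the base point along a path preserves the relations $[\gamma]_\epsilon=[\gamma']_\epsilon$, so it is an isometry of fundamental groups. We may therefore assume that the base points $p,q$ satisfy $(p,q)\in R$.

Call discrete loops $x_0\cdots x_n$ at $p$ and $y_0\cdots y_n$ at $q$ *partners* if $(x_i,y_i)\in R$ for all $i$. Every $\epsilon$-loop has a partner, and each partner is an $(\epsilon+\delta)$-loop. The three claims below also hold with $X$ and $Y$ exchanged.

*Claim 1: If $\alpha\sim_\epsilon\alpha'$ in $X$, and $\beta,\beta'$ are partners of $\alpha,\alpha'$, then $\beta\sim_{\epsilon+\delta}\beta'$.*

Choose $\varphi:X\to Y$ with graph in $R$ and $\varphi(p)=q$. It carries basic moves at scale $\epsilon$ to basic moves at scale $\epsilon+\delta$, so $\varphi(\alpha)\sim_{\epsilon+\delta}\varphi(\alpha')$. Lemma 4.1 gives $\beta\sim_{\epsilon+\delta}\varphi(\alpha)$ and $\beta'\sim_{\epsilon+\delta}\varphi(\alpha')$. This proves the claim.

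For each $g\in\pi_1(X)$, choose an $\eta$-sample $\alpha_g$ of a loop in $g$ and a partner $\beta_g$ of $\alpha_g$. Set $F(g)=[\overline{\beta_g}]_0\in\pi_1(Y)$. Define $G:\pi_1(Y)\to\pi_1(X)$ in the same way. These are only maps of sets.

*Claim 2: $\mu_Y(Fg,Fg')\le\mu_X(g,g')+\delta+\eta$.*

With $\epsilon=\mu_X(g,g')+\eta$ we have $\alpha_g\sim_\epsilon\alpha_{g'}$. Apply Claim 1 and (4.2).

*Claim 3: $\mu_X(g,GFg)\le s$.*

Put $\epsilon=\frac13(\delta+\eta)+\eta$, so that $s=\epsilon+\delta$. Write $\alpha_g=x_0\cdots x_n$ and $\beta_g=y_0\cdots y_n$. The geodesics of $\overline{\beta_g}$ have length at most $\delta+\eta$. Trisecting them gives an $\epsilon$-sample
$$\beta=y_0\,u_1v_1\,y_1\cdots u_nv_n\,y_n$$
of $\overline{\beta_g}$. It has a partner of the form
$$\alpha=x_0\,a_1b_1\,x_1\cdots a_nb_n\,x_n.$$
By Lemma 4.2, $\beta$ is $\epsilon$-homotopic to the $\eta$-sample chosen to define $G(Fg)$. Claim 1 and (4.2) then give $[\alpha]_s=\Phi_s(GFg)$.

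On the other hand,
$$d(x_{i-1},b_i)\le d(x_{i-1},x_i)+d(x_i,b_i)\le\eta+\tfrac13(\delta+\eta)+\delta=s.$$
So at scale $s$ we can delete every $a_i$ and then every $b_i$. Hence $[\alpha]_s=[\alpha_g]_s=\Phi_s(g)$, which proves the claim.

Let $S$ be the correspondence consisting of all pairs $(g,Fg)$ and $(Gh,h)$. Every $(g,h)\in S$ satisfies $\mu_X(g,Gh)\le s$, by Claim 3 or trivially. For $(g,h),(g',h')\in S$, the ultra-metric inequality and Claim 2 for $G$ give
$$\mu_X(g,g')\le\max\{s,\mu_X(Gh,Gh')\}\le\mu_Y(h,h')+s.$$
By symmetry, $\operatorname{dis}S\le s$. Let $\eta\to0$ and take the infimum over $R$. ∎

### 5.2. Sharpness

Let $\mathbb S^1$ be the geodesic circle of length $2\pi$. We use one outside result: *there is a finite metric tree $E$ with $d_{\mathrm{GH}}(E,\mathbb S^1)=\pi/4$* [11, Theorem 1.2 and §3].

**Proof of sharpness in Theorem 2.** If $0<t<2\pi/3$, a geodesic triangle in $\mathbb S^1$ with sides at most $t$ has length less than $2\pi$, so it is null-homotopic. Thus the conclusion of Lemma 4.3 holds for $r=0$ and this $t$, and the argument of §4.3 shows that $\Phi_t$ is injective. Distinct elements of $\pi_1(\mathbb S^1)$ are therefore at distance at least $2\pi/3$. Since $\pi_1(E)$ is a single point,
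$$d_{\mathrm{GH}}\big(\pi_1(\mathbb S^1),\pi_1(E)\big)=\tfrac12\operatorname{diam}\pi_1(\mathbb S^1)\ge\tfrac\pi3=\tfrac43\,d_{\mathrm{GH}}(\mathbb S^1,E).\qquad∎$$

## 6. Discussion and open problems

**Semi-local simple connectedness.** For compact geodesic spaces, this hypothesis is equivalent to condition (2) at $r=0$. Indeed, a loop at $x$ of diameter at most $t$ has $xx$ as a $t$-sample, so it is null-homotopic whenever $\Phi_t$ is injective. The hypothesis is not needed for $r>0$: in §4.3 one can take $r$-samples and obtain $[\gamma]_r=[\overline\alpha]_r$ from (4.2).

**Compactness.** This cannot be weakened to boundedness. In a bouquet of circles of lengths $3(1+1/k)$, $k\ge1$, every loop of length at most $3$ is null-homotopic, so the argument of §4.3 shows that $\Phi_1$ is injective. The $k$-th circle dies at scale $1+1/k$, so condition (2) fails at $r=1$.

**Higher dimensions.** The direct analogue of condition (2) fails for $\pi_2$. The closed Vietoris–Rips complex of $\mathbb S^1$ is homotopy equivalent to a wedge of $2$-spheres at scale $2\pi/3$, and to $\mathbb S^3$ just above that scale [1]. It would be interesting to find geometric conditions under which Lemma 4.3 extends from triangles to higher simplices.
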